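\documentclass[journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\La}{\Lambda}
\newcommand{\Lc}{\Lambda_{\rm c}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\SL}{{\rm SL}}

\title{The Optimal Side Information Gain of Lattice Index Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lattice index code broadcasts $K$ messages over a Gaussian channel so that a receiver that knows some of them sees a sparser constellation. Natarajan, Hong and Viterbo showed that the side information gain of a code built on a densest lattice is at most $\Gamma_0\approx6$~dB/b/dim, and attained this bound for certain message sizes. We determine all the message sizes for which the bound is attained, in every dimension where the densest lattice is known ($n\le9$ and $n=24$). In every dimension, three messages of a large common size $q$ must lose at least a constant times $q^{-2/n}/\log q$ against the bound, and we show that this order is sharp in every even dimension. We then drop the assumption that the lattice is densest. For every lattice, and all message sizes for which a code exists, the optimal gain tends to $\Gamma_0$ as the sizes grow. Under a divisibility condition, which is automatic for $K\le n$, we find the second-order term with a power saving in the error. In particular, the bound $\Gamma_0$ holds only for densest lattices.
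\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} index coding~\cite{BiK}, a transmitter serves several receivers, each of which already holds some of the messages. We study the version in which the channel is Gaussian and all receivers want all $K$ messages. At high rates, each bit per dimension of side information lowers the signal-to-noise ratio that a receiver needs by about
\[
\Gamma_0\triangleq20\log_{10}2\approx6.02\text{ dB}
\]
\cite{Tun}. The \emph{side information gain} $\Gamma$ of~\cite{NHV} is the counterpart of this figure in a fixed dimension $n$. It is the gain in minimum distance per b/dim of side information, for the worst choice of known messages.

\subsection{Background}

Natarajan, Hong and Viterbo~\cite{NHV} introduced lattice index codes and proved that $\Gamma\le\Gamma_0$ when the underlying lattice $\La$ is densest in its dimension. They obtained $\Gamma=\Gamma_0$ from primes in the rational, Gaussian, Eisenstein and Hurwitz integers. In their codes at most two messages have the same size, and at most one has even size.

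Huang~\cite{Hua} replaced these rings by rings of algebraic integers. This gives any number of messages of equal size, and $\Gamma\ge\Gamma_0$ on the ring of integers of a totally real or totally complex field. The lattice is then tied to the field and need not be dense. Equal-rate codes on $\Zb^K$ with $K\le5$ and alphabets of size at most $64$ were found by computer search in~\cite{QAM}. Codes from Construction~$\pi_A$ are studied in~\cite{SoC,SCL}, and lattice codes achieve capacity as $n\to\infty$~\cite{Cap}. To our knowledge, no earlier work determines which message sizes allow $\Gamma=\Gamma_0$ on a densest lattice, or how large $\Gamma$ can be for a given lattice and given sizes.

\subsection{Contributions}

Let $\Gamma^*(\La,\qb)$ be the largest gain of a lattice index code on $\La$ with message sizes $\qb=(q_1,\dots,q_K)$.
\begin{enumerate}
\item For the densest lattice in each dimension $n\le9$ and $n=24$, we list all $\qb$ with $\Gamma^*=\Gamma_0$ (Theorem~\ref{th:class}). For $E_8$ and the Leech lattice, the condition is that the numbers $q_k^{2/n}$ are integers and no prime divides three of them. In these two dimensions, nonlinear periodic labellings give no further sizes (Corollary~\ref{co:nonlin}).
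\item On a densest lattice of any dimension, three messages of large size $q$ force a loss of order at least $q^{-2/n}/\log q$. In every even dimension, this order is attained for infinitely many $q$ with $n$ messages, which is the largest possible number (Theorem~\ref{th:gap}). Theorem~\ref{th:poly} gives explicit equal-rate codes on any lattice, including codes whose alphabet size is a power of $2$.
\item We determine $\Gamma^*$ asymptotically for every lattice (Theorem~\ref{th:all}). For $2\le K\le n$ messages of any common size $q$, the result is
\begin{equation}\label{eq:equal}
\Gamma^*=\Gamma_0\left(1+\frac{\log\big(\delta_n/\delta(\La)\big)-O(q^{-\eta})}{(K-1)\log q}\right),
\end{equation}
where $\delta$ is the center density, $\delta_n$ is its maximum over lattices in $\Rb^n$, and $\eta=\eta(n,K)>0$.
\end{enumerate}

\subsection{Related results}

Conway, Rains and Sloane~\cite{CRS} determined the possible scale factors of a \emph{single} similar sublattice for many lattices, including $A_2$, $D_4$, $E_6$, $E_8$ and the Leech lattice. Theorem~\ref{th:class} concerns families of such sublattices. The use of coprime ideals in Section~\ref{sec:equal} follows~\cite{NHV,Hua}. What we add is a choice of ideals whose generators are almost similarities, for which we use the theorems of Thorner~\cite{Tho} and Maynard~\cite{May} on primes in bounded intervals. Theorem~\ref{th:all} rests on a theorem of Einsiedler, Margulis and Venkatesh~\cite{EMV}. The equidistribution of diagonal orbits that we derive from it is a form of adelic multiple mixing~\cite{GTT,BEG}, and the idea of using~\cite{EMV} for that purpose appears in~\cite{BEG}.

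\emph{Notation:} We write $[K]=\{1,\dots,K\}$, and $\log$ is to base $2$. For numbers or commuting operators $a_1,\dots,a_K$ we put $a_S=\prod_{k\in S}a_k$. The exponent of a prime $p$ in $a$ is $v_p(a)$, and $\omega=e^{2\pi i/3}$. A similarity has \emph{multiplier} $c$ if it multiplies squared lengths by $c$. Throughout, $K\ge2$. Constants may depend on $\La$ and $K$, but not on the message sizes.

\section{Motivating Example}

Two codes on $E_8$ show the difference between two equal-rate messages and more than two. Formal definitions follow in Section~\ref{sec:codes}.

\begin{example}[Two messages]\label{ex:two}
It is classical that $E_8/2E_8$, with the form $\|x\|^2/2\bmod2$, is the direct sum of two $4$-dimensional subspaces on which the form vanishes. Let $L_1,L_2\subset E_8$ be their preimages, and label a point by its cosets modulo $L_1$ and $L_2$. This encodes two $16$-ary messages, each of rate $\frac12$~b/dim. Knowing either one raises the minimum squared distance from $2$ to $4$. Hence $\Gamma=\Gamma_0$.
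\end{example}

With three messages of equal size, $\Gamma=\Gamma_0$ turns out to be impossible on $E_8$. One can still come close, by using maps that are almost similarities.

\begin{example}[Eight messages]\label{ex:eight}
The negative of a Coxeter element is an isometry $\zeta$ of $E_8$ whose characteristic polynomial is the $15$th cyclotomic polynomial. For the eight units $a$ modulo $15$, let $b_a=\zeta^a-\zeta^{-a}$ and $\alpha_a=4+b_a$. Each $b_a$ is skew-symmetric, with characteristic polynomial $x^8+7x^6+14x^4+8x^2+1$. So $\det\alpha_a=97921$ and $\|\alpha_ax\|\ge4\|x\|$.

The differences $b_a-b_c=(\zeta^a-\zeta^c)(1+\zeta^{-a-c})$ are divisible only by primes of $\Zb[\zeta]$ above $2$, $3$ and $5$, and $97921$ is prime to $30$. Hence the $\alpha_a$ are pairwise coprime. By Lemma~\ref{le:crt} below, the cosets modulo the lattices $\alpha_aE_8$ encode eight messages of $2.07$~b/dim each. Every known message multiplies the guaranteed distance by $4$, so $\Gamma\ge16\,\Gamma_0/\log97921>5.8$~dB/b/dim.
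\end{example}

\section{Lattice Index Codes}\label{sec:codes}

\subsection{Codes as families of sublattices}

A \emph{lattice index code}~\cite{NHV} consists of lattices $\La_1,\dots,\La_K\subset\Rb^n$ with a common sublattice $\Lc$ of full rank, such that $\La/\Lc$ is the direct sum of the groups $\La_k/\Lc$, where $\La=\sum_k\La_k$. We call it a code \emph{on} $\La$. Message $k$ has size $q_k=|\La_k/\Lc|\ge2$.

A receiver that knows the messages in $S\subset[K]$ has side information rate $R_S=\frac1n\log q_S$. It decodes in a coset of
\[
L_S=\Lc+\sum_{k\notin S}\La_k .
\]
As in~\cite{NHV}, we put $d_0=d_{\min}(\La)$, $d_S=d_{\min}(L_S)$ and
\[
\Gamma=\min_{\varnothing\ne S\subsetneq[K]}\frac{20\log_{10}(d_S/d_0)}{R_S}.
\]

Write $L_k=L_{\{k\}}$. Then $L_S=\bigcap_{k\in S}L_k$ has index $q_S$ in $\La$, and the map
\begin{equation}\label{eq:onto}
\La\to\La/L_1\times\cdots\times\La/L_K
\end{equation}
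is onto. Conversely, any proper sublattices $L_k$ of finite index for which \eqref{eq:onto} is onto define a code, with $\Lc=\bigcap_kL_k$ and $\La_k=\bigcap_{j\ne k}L_j$. We will specify codes in this way. For $K=2$ the condition is $L_1+L_2=\La$.

The group $\La/\Lc$ is generated by $n$ elements, so no prime divides more than $n$ of the $q_k$. We call such a tuple $\qb$ \emph{admissible}. Section~\ref{sec:all} shows that every admissible tuple occurs on every lattice.

\begin{lemma}\label{le:crt}
Let a commutative ring $\Oc$ act on $\La$, and let $\alpha_1,\dots,\alpha_K\in\Oc$ generate pairwise comaximal ideals and act with $|\det\alpha_k|\ge2$. Then the lattices $L_k=\alpha_k\La$ define a code with $q_k=|\det\alpha_k|$ and $L_S=\alpha_S\La$.
\end{lemma}
\begin{IEEEproof}
The Chinese remainder theorem gives $\Oc/\alpha_S\Oc\cong\prod_{k\in S}\Oc/\alpha_k\Oc$. Tensor this with $\La$ over $\Oc$.
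\end{IEEEproof}

\subsection{Gain and density}

The center density of a lattice is $\delta(L)=(d_{\min}(L)/2)^n/{\rm Vol}(L)$. Since $L_S$ has index $q_S$, we have, as in~\cite{NHV},
\begin{equation}\label{eq:id}
\frac{20\log_{10}(d_S/d_0)}{R_S}=\Gamma_0\left(1+\frac{\log\big(\delta(L_S)/\delta(\La)\big)}{\log q_S}\right).
\end{equation}
So if $\La$ is densest, then $\Gamma\le\Gamma_0$, with equality if and only if $L_S$ is densest for every proper subset $S$.

We use Voronoi's theorems~\cite{Mar}. In each dimension there are finitely many densest lattices up to similarity. Each is perfect and eutactic, and has an integer Gram matrix after scaling.

\subsection{Two obstructions}

Let $\La$ be densest. Let $Q$ be the positive multiple of $\|\cdot\|^2$ whose values on $\La$ are integers with greatest common divisor $1$, and put $B(x,y)=Q(x+y)-Q(x)-Q(y)$. For $L\subset\La$, let $s(L)$ be the $\gcd$ of the values of $Q$ on $L$. If $L$ is similar to $\La$ with multiplier $c$, then $c=s(L)$. In particular, $c$ is an integer.

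\begin{lemma}\label{le:three}
In a code on $\La$ with $K\ge3$, we have $\gcd\big(s(L_1),s(L_2),s(L_3)\big)=1$.
\end{lemma}
\begin{IEEEproof}
Suppose that a prime $p$ divides all three. For any $i,j\in[K]$ there is $k\in\{1,2,3\}\setminus\{i,j\}$, and $\La_i+\La_j\subset L_k$. So $p$ divides $Q(x_i)$ and $B(x_i,x_j)$ for all $x_i\in\La_i$ and $x_j\in\La_j$. Hence it divides $Q(x_1+\dots+x_K)$. This contradicts $s(\La)=1$.
\end{IEEEproof}

\begin{lemma}\label{le:two}
Suppose that a prime $p$ divides $s(L_1)$ and $s(L_2)$. Then $Q$ vanishes on the radical of $B$ in $\La/p\La$, and the form induced on the quotient by this radical is a sum of hyperbolic planes.
\end{lemma}
\begin{IEEEproof}
The space $\La/p\La$ is the sum of the images $U_1,U_2$ of $L_1,L_2$, and $Q$ vanishes on both. If $x=u_1+u_2$ lies in the radical, with $u_i\in U_i$, then $Q(x)=B(u_1,u_2)=B(u_1,x)=0$. The quotient is nondegenerate and is the sum of two totally singular subspaces. Each of these has at most half the dimension, and hence exactly half.
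\end{IEEEproof}

\section{Codes that Attain the Upper Bound}

For $n=1,\dots,9$ and $n=24$, the densest lattice is unique up to similarity. It is $\Zb$, $A_2$, $D_3$, $D_4$, $D_5$, $E_6$, $E_7$, $E_8$, $\La_9$ and $\La_{24}$, respectively; see~\cite{CoS} for $n\le8$, \cite{DvW} for $n=9$, and~\cite{CoK} for $n=24$.

\begin{theorem}\label{th:class}
Let $\La$ be one of these ten lattices, and put $c_k=q_k^{2/n}$. A code on $\La$ with sizes $\qb$ and $\Gamma=\Gamma_0$ exists if and only if the $c_k$ are integers that satisfy the following condition.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{||c|p{4.7in}||}
\hline
$n$ & Condition\\
\hline
$1,3,5,7$ & The $c_k$ are pairwise coprime squares.\\
\hline
$2,6$ & The $c_k$ are norms of elements of $\Zb[\omega]$. A prime $p\equiv1\bmod3$ divides at most two of them, and any other prime divides at most one.\\
\hline
$4$ & An odd prime divides at most two of the $c_k$, and at most one $c_k$ is even.\\
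\hline
$8,24$ & Every prime divides at most two of the $c_k$.\\
\hline
$9$ & The $c_k$ are squares. Either they are pairwise coprime, or $K=2$ and $\gcd(c_1,c_2)=4$.\\
\hline
\end{tabular}
\end{center}
\end{theorem}

By \eqref{eq:id}, all these codes have uniform gain, meaning that the normalized gain is the same for every $S$.

\subsection{Necessity}

Let $\Gamma=\Gamma_0$. Then $L_S$ is similar to $\La$ for every proper $S$, with multiplier $c_S$, so $c_k=s(L_k)$ is an integer. For odd $n$ it is a square, because $c_k^{n/2}=q_k$.

For even $n$, a multiplier $c$ must satisfy the Hilbert symbol condition $(c,(-1)^{n/2}\det B)_p=1$ at all primes $p$ dividing $2c\det B$~\cite[Theorem~1]{CRS}. For $A_2$ and $E_6$ this reads $(c,-3)_p=1$, which means that $c$ is a norm from $\Zb[\omega]$.

By Lemma~\ref{le:three}, no prime divides three of the $c_k$. It remains to decide which primes $p$ can divide two, for which we use Lemma~\ref{le:two}. The values of $\det B$ for $n=1,\dots,9$ are $2,3,4,4,4,3,2,1,2^9$.

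Let $p$ be odd. If $p\nmid\det B$, the lemma requires that $n$ be even and that $(-1)^{n/2}\det B$ be a square modulo $p$. This excludes odd $n$, and it forces $p\equiv1\bmod3$ for $n=2,6$. If $p=3$ and $n=2,6$, the radical has dimension one. The quotient then has odd dimension, which is also excluded.

Let $p=2$. For $\Zb$ and $E_7$, the radical contains a vector with $Q$ odd, namely $1$ and twice a minimal vector of $E_7^*$, respectively. For the other lattices, note that the lemma implies that $Q$ is even on more than half of $\La/2\La$. For $A_2$ and $E_6$ this fails, since the roots give $3$ of the $4$ classes and $36$ of the $64$ classes, all with $Q=1$. For $D_n$, the parity of $Q(x)=\|x\|^2/2$ depends only on $x\bmod2\Zb^n$. So $\sum_{x\in D_n/2D_n}(-1)^{Q(x)}$ is a positive multiple of
\[
\sum_j(-1)^j\binom n{2j}={\rm Re}\,(1+i)^n,
\]
which is negative for $n=3,4,5$. The case $n=9$, $p=2$ is treated in Appendix~\ref{app:nine}.

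\subsection{Construction}

If the $c_k$ are pairwise coprime squares, apply Lemma~\ref{le:crt} with $\Oc=\Zb$ and $\alpha_k=\sqrt{c_k}$. The lattices $A_2$ and $E_6$ are modules over $\Zb[\omega]$. For them, choose pairwise coprime $\alpha_k\in\Zb[\omega]$ of norm $c_k$: when a prime $p=\pi\overline\pi$ divides two of the $c_k$, use a power of $\pi$ for one and a power of $\overline\pi$ for the other. These are the constructions of~\cite{NHV}, with coprime elements in place of primes. The exceptional codes on $\La_9$ are built in Appendix~\ref{app:nine}.

For $n=4$, let $\Oc$ be the Hurwitz order, with center $R=\Zb$. For $n=8,24$, let $\Oc$ be the icosian ring, with center $R=\Zb[\frac{1+\sqrt5}2]$. We use the following facts~\cite[Ch.~8]{CoS}, \cite{Tit,Voi}.
\begin{itemize}
\item $\La$ is a left $\Oc$-module. An element of $\Oc$ whose reduced norm is a positive rational integer $c$ acts as a similarity with multiplier $c$.
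\item $\Oc$ is a maximal order in a totally definite quaternion algebra, and its right ideals are principal. Every totally positive unit of $R$ is a square.
\item $\Oc_p=\Oc\otimes\Zb_p$ is isomorphic to the matrix ring $M_2(R\otimes\Zb_p)$, except for the Hurwitz order at $p=2$.
\end{itemize}

Define $\alpha_{k,p}\in\Oc_p$ as follows. If $p\nmid c_k$, put $\alpha_{k,p}=1$. For the first index $k$ with $p\mid c_k$, put $\alpha_{k,p}={\rm diag}(p^{v_p(c_k)},1)$. For the second such index $l$, if there is one, put $\alpha_{l,p}={\rm diag}(1,p^{v_p(c_l)})$. For the Hurwitz order at $p=2$ there is at most one such index, and we use $(1+i)^{v_2(c_k)}$ instead.

Let $\beta_S\Oc$ be the right ideal with completions $\alpha_{S,p}\Oc_p$, where $\alpha_{S,p}=\prod_{k\in S}\alpha_{k,p}$. The reduced norm of $\beta_S$ is $c_S$ times a totally positive unit. After dividing $\beta_S$ by a square root of this unit, its reduced norm is $c_S$. Hence $L_S=\beta_S\La$ is similar to $\La$ and has index $c_S^{n/2}=q_S$.

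The completion of $L_S$ at $p$ is $\alpha_{S,p}(\La\otimes\Zb_p)$. When two indices $k,l$ share $p$, the two diagonal idempotents split $\La\otimes\Zb_p$ into two summands, and $\alpha_{k,p}$ and $\alpha_{l,p}$ scale different summands. Therefore, at every prime, the map \eqref{eq:onto} is onto and $L_S=\bigcap_{k\in S}L_k$. The same then holds over $\Zb$. This proves Theorem~\ref{th:class}. \hfill\IEEEQED

\subsection{Nonlinear labellings}

Consider a set $P\subset\Rb^n$ with a lattice of periods $\Lc$, and an arbitrary bijection from $P/\Lc$ to the set of message tuples. Let $d_0$ be the minimum distance of $P$, and let $d_S$ be the least distance between distinct points whose labels agree on $S$. Define $\Gamma$ as before.

\begin{corollary}\label{co:nonlin}
Let $n=8$ or $24$, and let $P$ be a densest periodic packing. Then $\Gamma\le\Gamma_0$, and equality is possible exactly for the sizes in Theorem~\ref{th:class}.
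\end{corollary}
\begin{IEEEproof}
Every densest periodic packing in these dimensions is a translate of a lattice similar to $E_8$ or $\La_{24}$~\cite{CoE,Via,CKMRV}. So we may take $P$ to be a lattice $\La$. The points whose labels agree on $S$ with that of $0$ form a periodic packing $L_S$, which contains a fraction $1/q_S$ of $\La$. Thus $d_S\le q_S^{1/n}d_0$, and $\Gamma\le\Gamma_0$.

If equality holds, each $L_S$ with $S$ proper is a densest packing that contains $0$, and hence is a lattice. Since $\bigcap_kL_k=\Lc$ has index $\prod_kq_k$, the map \eqref{eq:onto} is onto. The $L_k$ therefore define a lattice index code with the same sizes and $\Gamma=\Gamma_0$.
\end{IEEEproof}

\section{Codes with Equal Message Rates}\label{sec:equal}

Equal sizes are admissible exactly when $K\le n$. In the dimensions of Theorem~\ref{th:class}, they never give $\Gamma=\Gamma_0$ when $K\ge3$. We now measure the loss, without needing to know the densest lattice.

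\subsection{The order of the loss}

\begin{theorem}\label{th:gap}
Let $\La$ be a densest lattice in $\Rb^n$. There are positive constants $\kappa$, $q_0$ and $C$ such that the following hold.
\begin{enumerate}
\item[(i)] Every code on $\La$ in which three messages have the same size $q\ge q_0$ satisfies
\[
\Gamma\le\Gamma_0\left(1-\frac{\kappa}{q^{2/n}\log q}\right).
\]
\item[(ii)] If $n$ is even and $K\le n$, then for infinitely many $q$ there is a code on $\La$ with $K$ messages of size $q$ and
\[
\Gamma\ge\Gamma_0\left(1-\frac{C}{q^{2/n}\log q}\right).
\]
\end{enumerate}
\end{theorem}

Part (i) needs the fact that an integral lattice cannot be very nearly densest unless it is densest.

\begin{lemma}\label{le:vor}
For each $n$ there is $\kappa_1>0$ such that every lattice $L\subset\Rb^n$ with an integer Gram matrix $A$ is either densest or satisfies $\delta(L)\le\big(1-\kappa_1(\det A)^{-1/n}\big)\delta_n$.
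\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:vor}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:gap}(i)]
Let $q_1=q_2=q_3=q$. Suppose that $L_1,L_2,L_3$ are all densest. Then the restriction of $Q$ to $L_k$ is $s(L_k)$ times one of finitely many primitive forms. The three restrictions have the same determinant, so the ratios $s(L_k)/s(L_1)$ lie in a fixed finite set of rationals. By Lemma~\ref{le:three} the $s(L_k)$ are bounded, and hence so is $q$.

For large $q$, therefore, some $L_k$ with $k\le3$ is not densest. The Gram matrix of $B$ on $L_k$ is integral, with determinant $q^2\det B$. Now apply Lemma~\ref{le:vor}, and then \eqref{eq:id} with $S=\{k\}$.
\end{IEEEproof}

For part (ii) we use the following consequence of~\cite[Theorem~3.5]{May}; see also~\cite{Tho}. For every Galois number field $H$ and every $g$, there is $C_1$ such that infinitely many $g$-tuples of primes $p_1<\dots<p_g\le p_1+C_1$ split completely in $H$.

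\begin{IEEEproof}[Proof of Theorem~\ref{th:gap}(ii)]
Let $n=2g$, and scale $\La$ to have integer inner products. Choose an orthogonal basis of $\Qb\La$ and group it into $g$ pairs. On the plane spanned by a pair $v,v'$, the map $v\mapsto\|v\|^2v'$, $v'\mapsto-\|v'\|^2v$ is skew-symmetric, and its square is a negative rational scalar. Thus an imaginary quadratic field $F_i$ acts on the $i$th plane, and each element acts as a similarity whose multiplier is its norm.

Let $\widetilde\Oc$ be the product of the rings of integers of $F_1,\dots,F_g$. Choose $N\ge1$ with $N\widetilde\Oc\La\subset\La$. Then the ring $\Oc=\Zb+N\widetilde\Oc$ acts on $\La$.

Let $H$ be the compositum of the ray class fields modulo $N$ of the $F_i$. It is Galois over $\Qb$. Take large primes $p_1,\dots,p_g$ as above. By class field theory, $p_l=\pi_{i,l}\overline\pi_{i,l}$ in $F_i$, where the two factors generate distinct prime ideals and are congruent to $1$ modulo $N$. With indices taken modulo $g$, put
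\[
\alpha_j=(\pi_{1,1+j},\dots,\pi_{g,g+j}),\qquad\alpha_{g+j}=\overline\alpha_j,\qquad j=1,\dots,g.
\]
These $n$ elements lie in $\Oc$, and each has determinant $q=p_1\cdots p_g$. In every $F_i$, their components generate $n$ distinct prime ideals. So they are pairwise comaximal in $\widetilde\Oc$. They are also pairwise comaximal in $\Oc$, because $\widetilde\Oc$ is integral over $\Oc$, and so every maximal ideal of $\Oc$ lies under one of $\widetilde\Oc$.

Apply Lemma~\ref{le:crt} to $K$ of them. Since $\|\alpha_kx\|^2\ge p_1\|x\|^2$, we get $d_S\ge p_1^{|S|/2}d_0$, and hence $\Gamma\ge\Gamma_0\,g\log p_1/\log q$. Finally, $\log q-g\log p_1\le g\log(1+C_1/p_1)=O(q^{-2/n})$.
\end{IEEEproof}

\subsection{Explicit codes on an arbitrary lattice}

The next construction has a larger loss, but it needs no structure on $\La$ and gives rates $\log m$ for integers $m$.

\begin{theorem}\label{th:poly}
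Let $\La\subset\Rb^n$ be any lattice. Let $f_1,\dots,f_K\in\Zb[y]$ be monic polynomials whose degrees divide $n$ and have sum at most $n$. There is a constant $C$ such that, for every $m\ge2$ prime to all the resultants ${\rm Res}(f_k,f_l)$, $k\ne l$, some code on $\La$ has $K$ messages of size $m^n$ and
\[
\Gamma\ge\Gamma_0\left(1-\frac C{m\log m}\right).
\]
\end{theorem}
\begin{IEEEproof}
Fix a monic $f$ of degree $n$ that is divisible by $f_1\cdots f_K$, and let $\Oc=\Zb[y]/(f-m)$. Identify $\Oc$ with $\La$ by sending $1,y,\dots,y^{n-1}$ to a fixed basis. The ring $\Oc/f_k\Oc=\Zb[y]/(f_k,m)$ has $m^{\deg f_k}$ elements. So $\alpha_k=f_k^{\,n/\deg f_k}$ acts with $|\det\alpha_k|=m^n$. The ideal $(f_k,f_l)$ of $\Oc$ contains both $m$ and ${\rm Res}(f_k,f_l)$, so Lemma~\ref{le:crt} applies.

Let $s=|S|$. As a polynomial, $\alpha_S$ is monic of degree $ns$. For $0\le j<n$, division in $\Zb[y]$ gives
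\[
\alpha_Su_j=y^jf^s-\sum_{i<s}r_{j,i}f^i,
\]
where $u_j$ is monic of degree $j$ and $\deg r_{j,i}<n$. None of these polynomials depends on $m$. The $u_j$ form a basis of $\Oc$, and $f=m$ in $\Oc$. Hence $L_S$ has the basis $m^sy^j+O(m^{s-1})$, $0\le j<n$. It follows that $d_S\ge(1-O(1/m))m^sd_0$, while $R_S=s\log m$.
\end{IEEEproof}

\begin{example}
The choice $f_k=y-k$ works for every $K\le n$ and every $m$ prime to $(K-1)!$. For $m=2^b$, take polynomials that are pairwise coprime modulo $2$. With $y$, $y+1$, $y^2+y+1$ and $y^4+y+1$, we get four messages of exactly $b$~b/dim on $E_8$. The eight irreducible binary polynomials of degree at most $4$ give eight such messages on $\La_{24}$. In both cases the loss is $O(2^{-b}/b)$.
\end{example}

\section{The Optimal Gain of an Arbitrary Lattice}\label{sec:all}

We now allow any lattice and any admissible sizes. One constraint has to be taken into account. If $n$ of the sizes in $A\subset[K]$ are divisible by $p^e$, then $L_A\subset p^e\La$. This can leave little freedom in the shape of $L_A$. Let $m_A$ be the product, over all primes $p$, of the largest power of $p$ that divides $n$ of the sizes $q_k$, $k\in A$ (taken to be $1$ if $|A|<n$). Define
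\[
h=h(\qb)=\min_{\varnothing\ne A\subsetneq[K]}\frac{{\rm lcm}(q_k,\,k\in A)}{m_A}.
\]
Put $q_{\min}=\min_kq_k$ and $q'=q_{[K]}/q_{\min}$. If $K\le n$, or if no prime divides $n$ of the sizes, then $h=q_{\min}$.

\begin{theorem}\label{th:all}
Let $\La\subset\Rb^n$ be any lattice, with $n\ge2$, and let $\beta=\log(\delta_n/\delta(\La))$. There are constants $C$ and $\eta=\eta(n,K)>0$ such that the following hold for every admissible $\qb$.
\begin{enumerate}
\item[(i)] Codes on $\La$ with sizes $\qb$ exist, and
\[
\Gamma_0\left(1-\frac C{\log q_{\min}}\right)\le\Gamma^*(\La,\qb)\le\Gamma_0\left(1+\frac\beta{\log q'}\right).
\]
\item[(ii)] One of these codes has $\delta(L_S)\ge(1-Ch^{-\eta})\delta_n$ for all nonempty proper $S$. Hence, as $h\to\infty$,
\[
\Gamma^*(\La,\qb)=
\begin{cases}
\Gamma_0\Big(1+\dfrac{\beta-O(h^{-\eta})}{\log q'}\Big),&\beta>0,\\[8pt]
\Gamma_0\Big(1-\dfrac{O(h^{-\eta})}{\log q_{\min}}\Big),&\beta=0.
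\end{cases}
\]
\end{enumerate}
\end{theorem}

Equation \eqref{eq:equal} is the case of equal sizes. Taking $K=2$ gives a converse to the upper bound of~\cite{NHV}.

\begin{corollary}
Every lattice index code on $\La$ has $\Gamma\le\Gamma_0$ if and only if $\La$ is densest in its dimension.
\end{corollary}

The condition $h\to\infty$ cannot be replaced by $q_{\min}\to\infty$, and the lower bound in (i) has the right order, as the next example shows.

\begin{example}
Let $\La=A_2$ and $\qb=(2^a,2^{a+1},3^a)$. Since $\La/L_{\{1,2\}}$ has two generators, it is $\Zb/2^a\times\Zb/2^{a+1}$. So $L_{\{1,2\}}$ is $2^a$ times a sublattice of index $2$. Every such sublattice contains a minimal vector of $A_2$. Hence $\Gamma^*\le\Gamma_0\big(1-\frac1{2a+1}\big)$, while $\log q_{\min}=a$.
\end{example}

\subsection{A diagonal code and its orbit}

For each prime $p$, assign distinct coordinates of $\Zb^n$ to the indices $k$ with $p\mid q_k$. This is possible because $\qb$ is admissible. Let $D_k$ be the diagonal matrix whose $i$th entry is the product of $p^{v_p(q_k)}$ over the primes $p$ for which $k$ was assigned coordinate $i$. (In this section, $D_k$ is a matrix and not a root lattice.) Then $\det D_k=q_k$, and in each coordinate the entries of $D_1,\dots,D_K$ are pairwise coprime. So for every invertible real matrix $g$, the lattices $gD_k\Zb^n$ define a code on $g\Zb^n$, with sizes $\qb$ and $L_S=gD_S\Zb^n$.

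Let $G=\SL_n(\Rb)$, and let $X=G/\SL_n(\Zb)$ be the space of lattices of volume $1$. Scale $\La$ so that $\La\in X$. Put $r=2^K-1$, and index the factors of $X^r$ by the proper subsets $S$ of $[K]$, including $\varnothing$. Consider the point
\[
x=(x_S)_S\in X^r,\qquad x_S=q_S^{-1/n}D_S\Zb^n .
\]
The stabilizers $\Delta_S=D_S\,\SL_n(\Zb)D_S^{-1}$ of the $x_S$ are commensurable. Hence the orbit $Gx$ under the diagonal action is closed and carries an invariant probability measure.

\begin{lemma}\label{le:index}
For distinct proper subsets $S,T$ with $T\not\subset S$, we have $[\Delta_S:\Delta_S\cap\Delta_T]\ge h^{1/n^2}$.
\end{lemma}
\begin{IEEEproof}
Write $D_S^{-1}D_T={\rm diag}(a_1,\dots,a_n)$. The index is the size of the $\SL_n(\Zb)$-orbit of $\bigoplus_ia_i\Zb$. The elementary matrix with an integer $t$ in position $(i,j)$ fixes this lattice only if the numerator of $a_i/a_j$ divides $t$. So the index is at least each of these numerators. Their product over all $i\ne j$ is divisible by $\prod_pp^{w_p}$, where $w_p=\max_iv_p(a_i)-\min_iv_p(a_i)$.

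Let $A=T\setminus S$, which is nonempty and proper. If $p$ divides some $q_k$ with $k\in A$, then $\max_iv_p(a_i)=\max_{k\in A}v_p(q_k)$. Also $\min_iv_p(a_i)\le0$, unless the indices in $A$ occupy all $n$ coordinates at $p$, in which case the minimum is $v_p(m_A)$. Thus $\prod_pp^{w_p}\ge{\rm lcm}(q_k,k\in A)/m_A\ge h$.
\end{IEEEproof}

We use the following theorem of Einsiedler, Margulis and Venkatesh.

\begin{theorem}[{\cite[Theorem~1.4]{EMV}}]\label{th:emv}
Let $\mathcal G$ be the group of real points of a semisimple $\Qb$-group, and let $\Delta$ be a congruence subgroup. Let $H\subset\mathcal G$ be a connected semisimple subgroup without compact factors, whose Lie algebra has trivial centralizer in that of $\mathcal G$. Fix a Riemannian metric on $\mathcal G/\Delta$ and a compact subset $F$. There are $\rho>0$, depending only on $\mathcal G$ and $H$, and $V_1>0$ with the following property. For every closed orbit $Hx$ and every $V\ge V_1$, there is a group $H\subset M\subset\mathcal G$ such that $Mx$ is closed, has volume at most $V$, and has all its points in $F$ within distance $V^{-\rho}$ of $Hx$.
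\end{theorem}

There are only finitely many such groups $M$, and volumes refer to a fixed Haar measure on each.

\subsection{Proof of Theorem~\ref{th:all}}

\emph{Part (i).} The upper bound is \eqref{eq:id} for a set $S$ that omits only a smallest message.

For the lower bound, choose a compact $Y\subset X$ of invariant probability greater than $1-1/r$. Each marginal of the invariant probability measure on $Gx$ is $G$-invariant. By the union bound, some $g\in G$ has $gx_S\in Y$ for all $S$. Choose a compact $\Omega\subset G$ with $Y\subset\Omega\La$, and write $g\Zb^n=u\La$ with $u\in\Omega$. The lattices $u^{-1}gD_k\Zb^n$ define a code on $\La$. Each of its $L_S$ is a multiple of a lattice in the compact set $\Omega^{-1}Y$. So $\delta(L_S)$ is bounded below by a positive constant, and \eqref{eq:id} gives the claim.

\emph{Part (ii).} By enlarging $C$, we may assume that $h$ is large. Fix a densest lattice $\La_0\in X$. Let $y\in X^r$ have $y_\varnothing=\La$ and $y_S=\La_0$ for all other $S$. We apply Theorem~\ref{th:emv} with $\mathcal G=G^r$, $\Delta=\SL_n(\Zb)^r$, $H$ the diagonal copy of $G$, and $F=\{y\}$. Its hypotheses hold because $\mathfrak{sl}_n(\Rb)$ is simple and $G$ is connected and noncompact.

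The adjoint representation of $\mathfrak{sl}_n(\Rb)$ is absolutely irreducible. So the Lie algebra of an intermediate group $M$ is $\mathfrak{sl}_n(\Rb)\otimes W$ for a subspace $W\subset\Rb^r$. This subspace contains $(1,\dots,1)$ and is closed under coordinatewise products. It therefore consists of the vectors that are constant on the blocks of some partition. The identity component $M^\circ$ is the group of tuples that are constant on the same blocks.

The volume of $M^\circ x$ is a constant times the product, over the blocks, of the volumes of $G/\bigcap_{S\in\text{block}}\Delta_S$. Each factor is at least the volume of $X$. If $M\ne G^r$, some block contains two different sets, and Lemma~\ref{le:index} gives
\[
{\rm Vol}(Mx)\ge c\,h^{1/n^2},
\]
where $c>0$ depends only on $n$ and $K$.

Take $V=\frac c2h^{1/n^2}$. Then the group in Theorem~\ref{th:emv} must be $G^r$. So $y$ is within $O(h^{-\eta})$ of $Gx$, where $\eta=\rho/n^2$. This means that there are $g\in G$ and $u_S=I+O(h^{-\eta})$ in $G$ with $gx_S=u_Sy_S$ for all $S$. The lattices $u_\varnothing^{-1}gD_k\Zb^n$ define a code on $\La$, and for nonempty proper $S$ it has
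\[
L_S=q_S^{1/n}\,u_\varnothing^{-1}u_S\La_0 .
\]
Hence $\delta(L_S)\ge(1-O(h^{-\eta}))\delta_n$. The formulas for $\Gamma^*$ follow from \eqref{eq:id}, the inequalities $q_{\min}\le q_S\le q'$, and the upper bound in part (i). \hfill\IEEEQED

\section{Conclusion and Discussion}

We have found all message sizes that attain the $6$~dB bound on the known densest lattices, and the asymptotically optimal gain on every lattice. Attaining the bound exactly is an arithmetic condition, under which at most two messages share a prime. At high rates this restriction costs little: when $h$ is large, all the lattices $L_S$ seen by receivers with side information can be made nearly densest at once, whatever $\La$ is.

Two questions about the error terms remain open. First, let $\La$ be densest and $3\le K\le n$, with $n$ odd. Theorems~\ref{th:gap} and~\ref{th:poly} place the best order of the equal-rate loss between $q^{-2/n}/\log q$ and $q^{-1/n}/\log q$, and we do not know which exponent is correct. Second, the upper estimates in those two theorems hold for special values of $q$. The estimate that holds for every $q$ is that of Theorem~\ref{th:all}, whose exponent we have not computed and whose proof gives no efficient construction.

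\appendices

\section{The Prime $2$ in Dimension Nine}\label{app:nine}

Let $e_1,\dots,e_9$ be the standard basis. Take $E_8=D_8\cup\big(D_8+(\frac12,\dots,\frac12)\big)$ in the first eight coordinates, and
\[
\La=\La_9=E_8+\Zb(e_1+e_9)=D_9\cup\big(D_9+(\tfrac12,\dots,\tfrac12,0)\big).
\]
Here $Q(x)=\|x\|^2$ and $B(x,y)=2\langle x,y\rangle$.

\subsection{Necessity}

Suppose that $\Gamma=\Gamma_0$ and that the squares $c_1,c_2$ are both even.

First let $K\ge3$. Then $L=L_1\cap L_2$ is similar to $\La$. Its dual is $L^*=L_1^*+L_2^*$, where $L_1^*$ and $L_2^*$ are similar to $L^*$ with the even multipliers $c_2$ and $c_1$. Now $\La^*$ is contained in $\Zb^9\cup(\Zb+\frac12)^9$ and contains $(\frac12,\dots,\frac12)$. The form $4\|y\|^2$ is integer-valued on $\La^*$, and it is even exactly on the proper sublattice $\La^*\cap\Zb^9$. Every similar sublattice of $\La^*$ with even multiplier lies in this proper sublattice, so two of them cannot generate $\La^*$. This is a contradiction.

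Now let $K=2$, and suppose that $16$ divides both $c_1$ and $c_2$. The vector $z=(2,\dots,2)\in\La$ has $Q(z)=36$ and $B(z,\La)\subset8\Zb$. Writing $z=u_1+u_2$ with $u_i\in L_i$, we get
\[
Q(z)=Q(u_2)-Q(u_1)+B(u_1,z)\equiv0\pmod8,
\]
which is false. Since $c_1$ and $c_2$ share no odd prime, $\gcd(c_1,c_2)=4$.

\subsection{Construction}

It suffices to find, for each $a\ge1$, similar sublattices $L_1,L_2$ with multipliers $4$ and $4^a$ such that $L_1+L_2=\La$. Multiplying them by coprime odd integers preserves the sum and gives all the remaining cases.

\emph{A family of similar sublattices.} Let $U$ be a maximal totally singular subspace of $E_8/2E_8$ for the form $\|x\|^2/2$, and let $\widetilde U\subset E_8$ be its preimage. By Hensel's lemma, $E_8\otimes\Zb_2=X\oplus Y$, where $X$ and $Y$ are totally singular and $X$ reduces to $U$. Let $E'\subset E_8$ be the sublattice of $2$-power index with completion $X\oplus4^aY$. Then $2^{-a}E'$ is even and unimodular, so it is isometric to $E_8$. Also $E'+2E_8=\widetilde U$.

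Take a primitive $y\in Y$, and take $v\in2E_8$ that is $2$-adically close to $2^{2a-1}y$. Then $2v$ represents a nonzero singular class of $E'/2E'$. The automorphism group of $E_8$ is transitive on such classes. So some similarity $\sigma:E_8\to E'$ has $\sigma(e_1)\equiv v\bmod E'$. Hence
\[
L(U,a)=E'+\Zb(v+2^ae_9)\subset\La
\]
is the image of $\La$ under $\sigma\oplus2^a$, a similarity with multiplier $4^a$.

\emph{The first sublattice.} Choose $U_1$ that does not contain the class of $2e_1$, and put $L_1=L(U_1,1)$. Then $L_1+2\La$ contains $\widetilde U_1$ and $2e_9$, and hence also $2\Zb^9$. Since $U_1=U_1^\perp$, some vector of $\widetilde U_1$ has odd inner product with $2e_1$, and so has half-integer coordinates. The lattice $(\widetilde U_1\cap\Zb^8)+2\Zb^8$ has volume $16$, and its squared lengths are divisible by $4$. Its reduction modulo $2$ is therefore an $[8,4,4]$ Hamming code $C_1$ on coordinates $1,\dots,8$.

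\emph{The second sublattice.} Choose $U_2$ with $\widetilde U_2=C_2+2\Zb^8$, where $C_2$ is an $[8,4,4]$ Hamming code. Then $L(U_2,a)\subset D_9$. We claim that its reduction modulo $2\Zb^9$ contains $C_2$. Since $E'+2E_8=\widetilde U_2$, and $2E_8$ reduces to the zero and all-one words, it is enough to find the all-one word in the reduction of $E'$. Now $E'$ contains a vector $2e_1+2w$ with $w\in E_8$. If $w\in D_8$, its squared length is $4$ modulo $8$, which is impossible in $E'$. So $w$ has half-integer coordinates, and the vector reduces to the all-one word.

Let $L_2\subset D_9$ be obtained from $L(U_2,a)$ by a coordinate permutation that moves $C_2$ to coordinates $2,\dots,9$. The words of $C_1$ and of $C_2$ supported on coordinates $2,\dots,8$ form two $[7,3]$ simplex codes. All such codes are equivalent, and the two cyclic ones intersect in $0$. So we can choose the permutation to make $C_1\cap C_2=0$.

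Then $C_1+C_2$ is the even-weight code of length $9$. Thus $L_1+L_2+2\La$ contains $D_9$ and a vector outside $D_9$, and so equals $\La$. The index of $L_1+L_2$ is a power of $2$, so $L_1+L_2=\La$. \hfill\IEEEQED

\section{Proof of Lemma~\ref{le:vor}}\label{app:vor}

Fix an integer Gram matrix for each of the finitely many densest lattices. Since $\det A\ge1$, we may assume, by taking $\kappa_1$ small, that $\delta(L)$ is as close to $\delta_n$ as we wish. By Mahler's compactness theorem, after a change of basis we have $A=t(A_0+E)$, where $A_0$ is one of the fixed matrices and $E$ is small. We choose $t>0$ so that ${\rm tr}(A_0^{-1}E)=0$. Then $\det(A_0+E)=(1+O(\|E\|^2))\det A_0$, and $t=O((\det A)^{1/n})$.

Eutaxy means that $A_0^{-1}=\sum_v\lambda_vvv^\intercal$, where $v$ runs over the minimal vectors of $A_0$ and all $\lambda_v>0$. So $\sum_v\lambda_vv^\intercal Ev=0$. Perfection means that the numbers $v^\intercal Ev$ are all zero only if $E=0$. By compactness of the unit sphere, there is $\kappa_2>0$ with $\min_vv^\intercal Ev\le-\kappa_2\|E\|$. It follows that $\delta(L)\le(1-\kappa_3\|E\|)\delta_n$ for some $\kappa_3>0$.

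If $E=0$, then $L$ is densest. Otherwise $A$ is not proportional to $A_0$, and for some $i,j$ the integer
\[
A_{ij}(A_0)_{11}-A_{11}(A_0)_{ij}=t\big(E_{ij}(A_0)_{11}-E_{11}(A_0)_{ij}\big)
\]
is nonzero. Hence $\|E\|$ is at least a constant times $1/t$, and the lemma follows. \hfill\IEEEQED

\end{document}
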